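\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}

\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\ra{\rightarrow}
\def\coh{\operatorname{coh}}
\def\perf{\operatorname{perf}}
\def\fd{\operatorname{fd}}
\def\opp{\operatorname{op}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\thick{\operatorname{thick}}
\def\ev{\operatorname{ev}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\Lotimes{\otimes^{\mathbf L}}

\begin{document}

\title[An embedding theorem for proper noncommutative schemes]{An embedding theorem for proper noncommutative schemes with an application to categorical resolutions}
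\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that, over any field, the perfect derived categories of any countable family of proper dg algebras embed fully faithfully, with orthogonal images, into the perfect derived category of one dg algebra whose total cohomology has dimension at most nine. Over a countable field, a single such algebra contains every proper scheme and every smooth and proper dg algebra. As an application, we obtain a proper dg algebra with no categorical resolution by a smooth dg algebra, proper or not.
\end{abstract}

\maketitle

\section{Introduction}

The perfect derived category of a projective scheme, however singular, is generated by one object, and the Ext algebra of that object is finite-dimensional. Noncommutative geometry turns these two properties into a definition. A proper noncommutative scheme is a category $D_{\perf}(A)$, where $A$ is a dg algebra with finite-dimensional total cohomology, see \cite{Orl16}. It is a basic problem to understand how far such a category can be from geometry.

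Two groups of results suggest that it cannot be very far. The first concerns duality. In \cite{Bal11}, building on \cite{BvB03}, Ballard proved that, for a projective scheme $X$, the locally-finite cohomological functors on $D_{\perf}(X)$ form the category $D^b_{\coh}(X)$. Over a perfect field, this dual category has a strong generator \cite{Rou08}, and it is a smooth resolution of $D_{\perf}(X)$ \cite{Lun10}. Kuznetsov and Shinder developed the duality for general dg categories in \cite{KS25}. The second group concerns embeddings. Proper schemes in characteristic zero embed in smooth and proper categories \cite{KL15}. Over an algebraically closed field, so do finite-dimensional dg algebras \cite{Orl20} and proper connective dg algebras \cite{RS22}.

In the other direction, Efimov \cite{Efi20} found a proper dg algebra in characteristic zero that embeds in no smooth and proper category. Hu, Shende, and Wang \cite{HSW26} recently found one that does not cogenerate its derived category. These examples do not tell us whether a proper noncommutative scheme always has finite dimension in some sense, or whether the size of $H^*(A)$ restricts what $D_{\perf}(A)$ can contain. Our main result, proved in section \ref{sec:embed}, answers both questions.

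\begin{Thm1}
 Let $C_1,C_2,\ldots$ be proper dg algebras over a field $k$. There is a dg algebra $A$ with
\begin{displaymath}
 \sum_{i \in \Z} \dim_k H^i(A) \leq 9
\end{displaymath}
 and there are fully faithful functors $D_{\perf}(C_n) \ra D_{\perf}(A)$, given by dg bimodules, whose images are pairwise orthogonal.
\end{Thm1}

Already for one algebra, this says that the perfect derived category of any projective variety can be built, using cones and summands, from an object with at most nine independent self-extensions. The model for the statement is the theorem of Higman, Neumann, and Neumann that every countable group embeds in a group with two generators \cite{HNN49}. Here, however, it is not enough to bound the number of generators of $A$. We must bound all of its cohomology, and we must do so without adding any morphisms between the given objects.

The proof has three steps. In section \ref{sec:units}, we study an algebra $R$ with $\dim_k \Ext^*_R(k,k) \leq 6$ that contains arbitrarily large systems of matrix units. In section \ref{sec:factor}, we use these units to factor certain maps of very large $R$-bimodules through a bimodule that contributes only three more cohomology classes. In section \ref{sec:embed}, we show that the factorization defines an associative product on this bimodule, and that the algebras $C_n$ appear as corners. The matrix units come from Jacobson's work on one-sided inverses \cite{Jac50}. To our knowledge, the factorization and its use are new.

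In section \ref{sec:app}, we deduce the following. Here, $D_{\fd}(A)$ is the derived category of modules with finite-dimensional total cohomology. It is the analog of $D^b_{\coh}(X)$ under Ballard's duality.

\begin{Thm2}
 Over any field $k$, there is a dg algebra $A$ with $\dim_k H^*(A) \leq 9$ which has no categorical resolution in the sense of Lunts and for which $D_{\fd}(A)$ has no strong generator. If $k$ is countable, we can also arrange that $D_{\perf}(A)$ contains the perfect derived category of every proper $k$-scheme and of every smooth and proper dg algebra over $k$.
\end{Thm2}

In contrast with \cite{Efi20}, the resolutions excluded here need not be proper and need not preserve perfect modules.

\section{Preliminaries}
\label{sec:prelim}

We fix a field $k$. Unadorned tensor products are over $k$ and $V^*$ is the graded dual of $V$. Gradings are cohomological, and $|v|$ is the degree of $v$. Modules are left dg modules unless we say otherwise. A map of dg modules is a chain map of degree zero. Morphisms in a triangulated category are denoted by $[M,N]$.

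We regard a dg category with countably many objects as a dg algebra
\begin{displaymath}
 C = \bigoplus_{s,t \geq 1} e_sCe_t,
\end{displaymath}
possibly without a unit, where the $e_t$ are orthogonal idempotent cocycles of degree zero. We allow $e_t=0$, so finitely many objects are permitted. The derived category $D(C)$ is formed from the modules $M$ with $M = \bigoplus_t e_tM$. We write $\thick(\mathcal S)$ for the smallest triangulated subcategory that contains $\mathcal S$ and is closed under summands. The \textbf{perfect derived category} is $D_{\perf}(C) = \thick(Ce_t : t \geq 1)$.

A unital dg algebra $A$ is \textbf{proper} if $H^*(A)$ is finite-dimensional. It is \textbf{smooth} if it is perfect over $A^e = A \otimes A^{\opp}$. If $X$ is a proper scheme, then $D_{\perf}(X)$ is the perfect derived category of a proper dg algebra, see \cite{BvB03}.

An \textbf{embedding} $D_{\perf}(C) \ra D_{\perf}(A)$ is a fully faithful functor given by derived tensor product with a dg bimodule. Our embeddings will come from the following form of Keller's Morita theory \cite{Kel94}.

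\begin{lem}
 Let $E$ be a dg category and let $C$ be a full dg subcategory with idempotents $e_t$. Let $G$ be an $E$-module obtained from representable modules by finitely many shifts and cones, and set $A = \End_E(G)^{\opp}$. If each $Ee_t$ lies in $\thick(G)$, then there is an embedding $D_{\perf}(C) \ra D_{\perf}(A)$.
\label{lem:Morita}
\end{lem}

\proof Extension of scalars identifies $D_{\perf}(C)$ with $\thick(Ee_t : t\geq 1)$. The functor $\Hom_E(G,-)$ identifies $\thick(G)$ with $D_{\perf}(A)$. The composite is given by the bimodule $\bigoplus_t \Hom_E(G,Ee_t)$. \qed

For an object $J$ of a triangulated category, $\langle J \rangle_1$ consists of the summands of finite sums of shifts of $J$. Inductively, $\langle J \rangle_{n+1}$ consists of the summands of extensions of an object of $\langle J \rangle_n$ and an object of $\langle J \rangle_1$. We call $J$ a \textbf{strong generator} if $\langle J \rangle_n$ is the whole category for some $n$. In section \ref{sec:app}, we need the ghost lemma.

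\begin{lem}
 Let $\xi_1,\ldots,\xi_n$ be composable morphisms, each inducing zero on $[-,J[m]]$ for all $m$. Their composite induces zero on $[-,Z]$ for every $Z$ in $\langle J \rangle_n$.
\label{lem:ghost}
\end{lem}

See section 4 of \cite{Rou08}.

\section{Matrix units}
\label{sec:units}

Let
\begin{displaymath}
 R = k[z]\langle x,y \rangle/(xy-z),
\end{displaymath}
where $z$ commutes with $x$ and $y$, without signs. This is a homogenization of the algebra $k\langle x,y\rangle/(xy-1)$ of \cite{Jac50}. It is also a degenerate case of the down-up algebras of \cite{BR98}. The rewriting rule $xy \mapsto z$ has no overlaps, so the monomials $y^ix^jz^l$ form a basis of $R$.

We make $R$ a dg algebra with zero differential by setting
\begin{displaymath}
 |x| = 2, \qquad |y| = -1, \qquad |z| = 1.
\end{displaymath}
These degrees let us find matrix units in every degree. There is a second grading, by \textbf{weight}, in which $x$ and $y$ have weight one. Its pieces $R_m$ are finite-dimensional. We write $R_+$ for the ideal spanned by the pieces of positive weight and view $k = R/R_+$ as an $R$-module.

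Let $I = \bigoplus_m R_m^*$. This is a graded $R$-bimodule, with
\begin{displaymath}
 (g_1 f g_2)(g) = f(g_2gg_1) \qquad \text{for } f \in I \text{ and } g,g_1,g_2 \in R.
\end{displaymath}
Evaluation, $\langle g,f \rangle = f(g)$, defines a map $R \otimes_R I \ra k$ of degree zero. Any element of $I$ is annihilated, on either side, by all elements of $R$ of sufficiently large weight.

\begin{lem}
 The module $k$ has a resolution $P$ built from $R$ by finitely many shifts and cones. Moreover,
\begin{displaymath}
 \dim_k H^*\End_R(P) \leq 6 \qquad \text{and} \qquad \dim_k H^*\Hom_R(P,I) = 1.
\end{displaymath}
\label{lem:resolution}
\end{lem}

\proof Right multiplication by $x$ is injective on $R$. Its cokernel, $R/Rx$, has basis $y^iz^l$. Multiplication by $z$ is injective on $R/Rx$. Its cokernel is $k[y]$, with $x$ and $z$ acting by zero. Multiplication by $y$ is an injective $R$-linear endomorphism of $k[y]$ with cokernel $k$. All three maps are homogeneous for both gradings. Taking cones three times gives a graded free resolution of $k$ with terms of ranks $1,3,3,1$. We let $P$ be its total dg module.

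As $x$ and $y$ generate $R$, the space $\Tor_1^R(k,k) = R_+/R_+^2$ has dimension at most two. So the eight-dimensional complex $k \otimes_R P$ has a nonzero differential, and its cohomology has dimension at most six. Its dual, $\Hom_R(P,k)$, is quasi-isomorphic to $\End_R(P)$. Finally, $\Hom_R(P,I)$ is the direct sum of the duals of the weight pieces of $P$. Its cohomology is therefore one-dimensional. \qed

Set $w = z-yx$. Then $xw = 0$, $wy=0$, and $w^2 = zw$. It follows that $wx^jy^iw$ is $z^{j+1}w$ when $i=j$ and is zero otherwise. For integers $i,j \geq 0$ and $d$ with $i+d \geq 2j+1$, define
\begin{displaymath}
 \varepsilon_{i,j}^d = y^iwx^jz^{i+d-2j-1}.
\end{displaymath}
This element has degree $d$, and it is homogeneous of weight at least $i+j$. It is nonzero because $y^iwx^j = y^ix^jz - y^{i+1}x^{j+1}$. We have
\begin{equation}
 \varepsilon_{i,j}^d \, \varepsilon_{j',l}^{d'} = \begin{cases} \varepsilon_{i,l}^{d+d'} & \text{if } j=j', \\ 0 & \text{if } j \neq j'. \end{cases}
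\label{eq:units}
\end{equation}

\begin{lem}
 Let $\Gamma$ be a set with a function $\gamma \mapsto |\gamma| \in \Z$ and two functions $s,t: \Gamma \ra \Z_{\geq 1}$ with finite fibers. Put $n_1 = n_2 = s$ and $n_3 = t$. For $\nu \in \{1,2,3\}$, $\gamma \in \Gamma$, and $n \geq 1$, there are elements $l_{\nu,\gamma}$, $r_{\nu,\gamma}$, and $q_{\nu,n}$ of $R$, homogeneous for both gradings, with the following properties.
\begin{enumerate}
 \item $|q_{\nu,n}| = 0$ and $|l_{\nu,\gamma}| = -|r_{\nu,\gamma}|$. The degree of $l_{\nu,\gamma}$ is $|\gamma|$ for $\nu = 1,2$ and $-|\gamma|$ for $\nu = 3$.
 \item $l_{\nu,\gamma}r_{\nu,\gamma} = q_{\nu,n_\nu(\gamma)}$, and $l_{\nu,\gamma}r_{\nu,\gamma'} = 0$ for $\gamma \neq \gamma'$.
 \item $q_{1,n}q_{2,n}q_{3,n} \neq 0$ for all $n$.
 \item Only finitely many members of these families have weight below any given bound.
\end{enumerate}
\label{lem:units}
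\end{lem}

\proof We treat $n = 1,2,\ldots$ in turn. Let $\Gamma_\nu$ be the finite set $n_\nu^{-1}(n)$, and let $b \geq 0$ bound the absolute values of the degrees of the elements of $\Gamma_1 \cup \Gamma_2 \cup \Gamma_3$. Choose positive integers, one at a time, in the order
\begin{displaymath}
 a_3, \quad (m_{3,\gamma})_{\gamma \in \Gamma_3}, \quad a_2, \quad (m_{2,\gamma})_{\gamma \in \Gamma_2}, \quad a_1, \quad (m_{1,\gamma})_{\gamma \in \Gamma_1}, \quad a_0.
\end{displaymath}
We require each one to exceed $2c+b$ for every integer $c$ chosen before it, including those chosen for smaller $n$. For $\gamma \in \Gamma_\nu$, let $d$ be the degree prescribed for $l_{\nu,\gamma}$ and set
\begin{displaymath}
 l_{\nu,\gamma} = \varepsilon^{d}_{a_{\nu-1},m_{\nu,\gamma}}, \qquad r_{\nu,\gamma} = \varepsilon^{-d}_{m_{\nu,\gamma},a_\nu}.
\end{displaymath}
Also set $q_{\nu,n} = \varepsilon^0_{a_{\nu-1},a_\nu}$. The growth condition ensures that these elements are defined and that (4) holds. The integers $m_{\nu,\gamma}$ are all distinct, so \eqref{eq:units} gives (2). It also gives $q_{1,n}q_{2,n}q_{3,n} = \varepsilon^0_{a_0,a_3}$, which proves (3). \qed

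\section{A factorization of bimodules}
\label{sec:factor}

The construction applies to a somewhat larger class than the one in Theorem 1.

\begin{defn}
 A dg category $C = \bigoplus_{s,t \geq 1} e_sCe_t$ is \textbf{locally-bounded} if $H^*(Ce_t)$ and $H^*(e_tC)$ are finite-dimensional for every $t$.
\end{defn}

For example, a direct sum of countably many proper dg algebras is locally-bounded. In this section and the next, we fix a locally-bounded $C$.

Let $U$ be the cone of the identity of the right module $R$, shifted so that there is an exact sequence
\begin{displaymath}
 0 \ra R[-1] \ra U \overset{\ev}{\longrightarrow} R \ra 0.
\end{displaymath}
The module $U$ is contractible. We use it to turn a homotopy into an equality.

We also enlarge the left module $I$ and the right module $R$ by one basis vector, $\kappa$, of degree zero:
\begin{displaymath}
 \tilde I = I \oplus k\kappa, \qquad \tilde R = R \oplus k\kappa.
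\end{displaymath}
Every element of $R$, \emph{including the unit} $1_R$, acts on $\kappa$ by zero. Accordingly, the $R$-bimodules in this section need not be unital. We extend the pairing to $\tilde R \otimes_R \tilde I \ra k$ by
\begin{displaymath}
 \langle \kappa,\kappa \rangle = 1, \qquad \langle R,\kappa \rangle = \langle \kappa, I \rangle = 0.
\end{displaymath}

Consider the dg $R$-bimodules
\begin{displaymath}
 \cX = \tilde I \otimes C \otimes (\tilde R \oplus U), \qquad \cY = \prod_{t \geq 1} \tilde I \otimes Ce_t \otimes \tilde R,
\end{displaymath}
where the product is taken degree by degree. Here and below, $R$ acts on the left of the first factor and on the right of the last factor. We have $\cX = \cX_0 \oplus \cX_\kappa$, where
\begin{align*}
 \cX_0 & = I \otimes C \otimes (R \oplus U), \\
 \cX_\kappa & = (I \otimes C \otimes \kappa) \oplus (\kappa \otimes C \otimes (R \oplus U)) \oplus (\kappa \otimes C \otimes \kappa).
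\end{align*}

For each $s$ and $t$, choose homogeneous cocycles in $e_sCe_t$ whose classes form a basis of $H^*(e_sCe_t)$. Let $\Gamma$ be the set of all of these and let $H \subset C$ be its span. For $\gamma \in \Gamma$, define $s(\gamma)$ and $t(\gamma)$ by $\gamma \in e_{s(\gamma)}Ce_{t(\gamma)}$. Local boundedness says exactly that these two functions have finite fibers. So we can fix elements of $R$ as in lemma \ref{lem:units}.

Define an endomorphism $\tau$, of both $\cX$ and $\cY$, as follows. For $c \in e_sC$, $f \in I$, and any last factor $h$, set
\begin{displaymath}
 \tau(f \otimes c \otimes h) = fq_{1,s}q_{2,s} \otimes c \otimes h, \qquad \tau(\kappa \otimes c \otimes h) = \kappa \otimes c \otimes h.
\end{displaymath}
Define $\tau': \cX \ra \cY$ on $\tilde I \otimes Ce_t \otimes (\tilde R \oplus U)$ by applying to the last factor the map
\begin{displaymath}
 \tilde R \oplus U \ra \tilde R, \qquad g \mapsto q_{3,t}g \ \ (g \in R), \qquad \kappa \mapsto \kappa, \qquad u \mapsto \ev(u) \ \ (u \in U).
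\end{displaymath}
Both $\tau$ and $\tau'$ are maps of dg bimodules, and $\tau\tau' = \tau'\tau$. The goal of this section is to factor them simultaneously through a small bimodule.

\begin{prop}
 There is a dg $R$-bimodule $N$ with maps of dg bimodules
\begin{displaymath}
 \iota: \cX \ra N, \qquad \alpha: N \ra \cY, \qquad \beta: N \ra \cX
\end{displaymath}
 that satisfy the following conditions.
\begin{enumerate}
 \item $\alpha\iota = \tau'$, $\beta\iota = \tau$, and $\tau\alpha = \tau'\beta$.
 \item $\iota$ is injective on $\cX_\kappa$, and $N = N_0 \oplus \iota(\cX_\kappa)$, where $N_0 = 1_RN1_R$.
 \item The cohomology of $\Hom_R(P,N_0 \otimes_R P)$ has dimension at most three.
\end{enumerate}
\label{prop:factor}
\end{prop}

\proof Set $M = I \otimes R$ and $M_H = I \otimes H \otimes R$. These bimodules have zero differential. We view $M_H$ as a sub-bimodule of both $\cX$ and $\cY$. The inclusion $M_H \subset \cX_0$ is a quasi-isomorphism. We also use the sub-bimodule $\hat M_H = \prod_{\gamma \in \Gamma} I \otimes \gamma \otimes R$ of $\cY$.

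For $\nu = 1,2$, define
\begin{align*}
 i_\nu(f \otimes \gamma \otimes g) & = fl_{\nu,\gamma} \otimes g, \\
 j_\nu(f \otimes g) & = \textstyle\sum_\gamma fr_{\nu,\gamma} \otimes \gamma \otimes g, \\
 Q_\nu(f \otimes \gamma \otimes g) & = fq_{\nu,s(\gamma)} \otimes \gamma \otimes g.
\end{align*}
For $\nu = 3$, we use the last factor instead:
\begin{align*}
 i_3(f \otimes \gamma \otimes g) & = f \otimes r_{3,\gamma}g, \\
 j_3(f \otimes g) & = \textstyle\sum_\gamma f \otimes \gamma \otimes l_{3,\gamma}g, \\
 Q_3(f \otimes \gamma \otimes g) & = f \otimes \gamma \otimes q_{3,t(\gamma)}g.
\end{align*}
By part (1) of lemma \ref{lem:units}, these formulas give bimodule maps $i_\nu: M_H \ra M$ and $j_\nu: M \ra \hat M_H$ of degree zero. The $Q_\nu$ are endomorphisms of $\hat M_H$ that preserve $M_H$, and $Q_3$ commutes with $Q_1$ and $Q_2$. Part (2) of the lemma gives
\begin{equation}
 j_\nu i_\nu = Q_\nu \quad \text{on } M_H.
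\label{eq:ji}
\end{equation}
Each $f \in I$ is annihilated by all elements of large weight. So, by part (4) of the lemma, the maps $j_1$, $j_2$, and $Q_1j_3$ take values in $M_H$. Note also that $\tau = Q_2Q_1$ on $\hat M_H$ and $\tau' = Q_3$ on $M_H$.

We can therefore define
\begin{displaymath}
 \rho: M \oplus M \ra M, \qquad \rho(m_1,m_2) = i_2\left(Q_1j_3m_1 - Q_3j_1m_2\right).
\end{displaymath}
Let $F$ be its homotopy fiber,
\begin{displaymath}
 F = \{ (m_1,m_2,\xi) \in M \oplus M \oplus (I \otimes U) \ : \ (1 \otimes \ev)(\xi) = \rho(m_1,m_2) \}.
\end{displaymath}
For $m \in M_H$, equation \eqref{eq:ji} gives $\rho(i_3m,i_1m) = i_2(Q_1Q_3 - Q_3Q_1)m = 0$. So there is a map
\begin{displaymath}
 \iota_F: M_H \ra F, \qquad \iota_F(m) = (i_3m,i_1m,0).
\end{displaymath}
The map $j_2$ does not touch the last factor. The same formula thus defines a map $j_2: I \otimes U \ra I \otimes H \otimes U$, which commutes with $\ev$. Define $\alpha: F \ra \cY$ and $\beta: F \ra \cX$ by
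\begin{displaymath}
 \alpha(m_1,m_2,\xi) = j_3m_1, \qquad \beta(m_1,m_2,\xi) = Q_2j_1m_2 + j_2\xi.
\end{displaymath}
By \eqref{eq:ji}, we have
\begin{equation}
 \alpha\iota_F = Q_3 = \tau' \qquad \text{and} \qquad \beta\iota_F = Q_2Q_1 = \tau \qquad \text{on } M_H.
\label{eq:agree}
\end{equation}
Using \eqref{eq:ji} for $\nu = 2$, we also have
\begin{align*}
 \tau'\beta(m_1,m_2,\xi) & = Q_3Q_2j_1m_2 + j_2\rho(m_1,m_2) \\
 & = Q_3Q_2j_1m_2 + Q_2Q_1j_3m_1 - Q_2Q_3j_1m_2 \\
 & = \tau\alpha(m_1,m_2,\xi).
\end{align*}

Let $N$ be the pushout of $\iota_F: M_H \ra F$ and the inclusion $M_H \subset \cX$. Let $\iota: \cX \ra N$ be the canonical map. By \eqref{eq:agree}, $\alpha$ and $\beta$ extend to $N$ so that $\alpha\iota = \tau'$ and $\beta\iota = \tau$. We have checked that $\tau\alpha = \tau'\beta$ on $F$. On $\iota(\cX)$, this identity follows from $\tau\tau' = \tau'\tau$. This proves (1).

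As $M_H$ lies in $\cX_0$, the bimodule $N$ is the direct sum of $\cX_\kappa$ and the pushout of $F$ and $\cX_0$ along $M_H$. The latter pushout is $1_RN1_R$. This proves (2).

The map $F \ra N_0$ is injective, and its cokernel, $\cX_0/M_H$, is acyclic. Moreover, $F$ is an extension of $M \oplus M$ by $M[-1]$. The functor $\Hom_R(P,- \otimes_R P)$ is exact and preserves quasi-isomorphisms. Its value on $M$ is
\begin{displaymath}
 \Hom_R(P,I \otimes P) \cong \Hom_R(P,I) \otimes P,
\end{displaymath}
which has one-dimensional cohomology by lemma \ref{lem:resolution}. This proves (3). \qed

\section{The embedding theorem}
\label{sec:embed}

We now prove the following statement. Theorem 1 is the case $C = \bigoplus_n C_n$, with $e_n$ the unit of $C_n$.

\begin{thm}
 Let $C$ be a locally-bounded dg category with countably many objects. There is a dg algebra $A$ with $\dim_k H^*(A) \leq 9$ and an embedding $D_{\perf}(C) \ra D_{\perf}(A)$.
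\label{thm:embed}
\end{thm}

We construct a dg category $E$ and a module $G$ to which lemma \ref{lem:Morita} applies. First, contract adjacent factors by the rule
\begin{displaymath}
 (f \otimes c \otimes g) * (f' \otimes c' \otimes g') = \langle g,f' \rangle \, f \otimes cc' \otimes g'.
\end{displaymath}
Any $c' \in C$ satisfies $e_tc' = 0$ for all but finitely many $t$. So the rule defines a map of dg bimodules $\cY \otimes_R \cX \ra \cX$. Applied to each component of the second argument, it also defines a map $\cY \otimes_R \cY \ra \cY$. For $u,u' \in \cY$ and $v \in \cX$, the definitions give
\begin{equation}
 (u*u')*v = u*(u'*v), \qquad \tau(u*v) = \tau(u)*v, \qquad \tau'(u*v) = u*\tau'(v).
\label{eq:star}
\end{equation}

\begin{lem}
 The formula
\begin{displaymath}
 \phi\psi = \iota\left(\alpha(\phi) * \beta(\psi)\right), \qquad \phi,\psi \in N,
\end{displaymath}
 together with the product of $R$ and the bimodule structure of $N$, makes $E = R \oplus N$ an associative dg algebra, possibly without a unit.
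\label{lem:assoc}
\end{lem}

\proof The formula defines a map of dg bimodules $N \otimes_R N \ra N$. This gives the Leibniz rule, as well as associativity for all triples with a member in $R$. For $\phi,\psi,\chi \in N$, part (1) of proposition \ref{prop:factor} and \eqref{eq:star} give
\begin{align*}
 (\phi\psi)\chi & = \iota\left(\tau'(\alpha\phi * \beta\psi) * \beta\chi\right) = \iota\left(\alpha\phi * \tau'\beta\psi * \beta\chi\right), \\
 \phi(\psi\chi) & = \iota\left(\alpha\phi * \tau(\alpha\psi * \beta\chi)\right) = \iota\left(\alpha\phi * \tau\alpha\psi * \beta\chi\right).
\end{align*}
These agree because $\tau'\beta = \tau\alpha$. \qed

From now on, we identify $\cX_\kappa$ with its image in $N$. Set
\begin{displaymath}
 p_0 = 1_R, \qquad p_t = \kappa \otimes e_t \otimes \kappa \quad (t \geq 1).
\end{displaymath}

\begin{lem}
 The algebra $E$ is a dg category with idempotents $p_0,p_1,p_2,\ldots$, and $p_0Ep_0 = R \oplus N_0$. The map $c \mapsto \kappa \otimes c \otimes \kappa$ identifies $C$ with the full dg subcategory on $p_1,p_2,\ldots$.
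\label{lem:corners}
\end{lem}

\proof Display the four summands of $E$ as
\begin{displaymath}
 E = \begin{pmatrix} R \oplus N_0 & I \otimes C \otimes \kappa \\ \kappa \otimes C \otimes (R \oplus U) & \kappa \otimes C \otimes \kappa \end{pmatrix}.
\end{displaymath}
Left multiplication by $p_0$ projects to the top row, and right multiplication by $p_0$ projects to the left column. Let $t \geq 1$. Since $p_tp_0 = p_0p_t = 0$, left multiplication by $p_t$ kills the top row and right multiplication by $p_t$ kills the left column.

The map $\beta$ is the identity on the bottom row, and $\alpha$ is the inclusion into $\cY$ on the right column. So $p_t$ acts on the bottom row through left multiplication by $e_t$ on $C$. It acts on the right column through right multiplication by $e_t$. For the same reason, the product on $\kappa \otimes C \otimes \kappa$ is the product of $C$. All the assertions follow. \qed

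Define
\begin{displaymath}
 G = Ep_0 \otimes_R P \qquad \text{and} \qquad A = \End_E(G)^{\opp}.
\end{displaymath}
The module $G$ is built from $Ep_0$ by finitely many shifts and cones. It represents $Ep_0 \Lotimes_R k$.

\begin{lem}
 The cohomology of $A$ has dimension at most nine.
\label{lem:nine}
\end{lem}

\proof By adjunction and lemma \ref{lem:corners}, there are isomorphisms of complexes
\begin{displaymath}
 \End_E(G) \cong \Hom_R(P,p_0Ep_0 \otimes_R P) \cong \End_R(P) \oplus \Hom_R(P,N_0 \otimes_R P).
\end{displaymath}
The first summand contributes at most six dimensions by lemma \ref{lem:resolution}. The second contributes at most three by proposition \ref{prop:factor}. \qed

\begin{lem}
 For each $t \geq 1$, the module $Ep_t$ lies in $\thick(G)$.
\label{lem:generate}
\end{lem}

\proof By lemma \ref{lem:units}, $q_{1,t}q_{2,t}q_{3,t}$ is a nonzero element of degree zero. Choose $f \in I$ of degree zero with $f(q_{1,t}q_{2,t}q_{3,t}) = 1$. Consider the cocycles of degree zero
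\begin{displaymath}
 u = f \otimes e_t \otimes \kappa \in p_0Ep_t, \qquad v = \kappa \otimes e_t \otimes 1_R \in p_tEp_0.
\end{displaymath}
Their product is
\begin{displaymath}
 vu = \iota\left(\tau'(v) * \tau(u)\right) = \langle q_{3,t}, fq_{1,t}q_{2,t} \rangle \, p_t = f(q_{1,t}q_{2,t}q_{3,t}) \, p_t = p_t.
\end{displaymath}
Thus, right multiplication by $u$ is a split epimorphism $Ep_0 \ra Ep_t$.

The $R$-submodule $Z = Ru$ of $p_0Ep_t$ has zero differential and is isomorphic to $Rf \subset I$. It is finite-dimensional and is annihilated by a power of $R_+$. So $Z$ has a finite filtration by shifts of $k$, and $Ep_0 \Lotimes_R Z$ lies in $\thick(G)$. In $D(E)$, right multiplication by $u$ factors as
\begin{displaymath}
 Ep_0 = Ep_0 \Lotimes_R R \longrightarrow Ep_0 \Lotimes_R Z \longrightarrow Ep_t.
\end{displaymath}
Consequently, $Ep_t$ is a summand of $Ep_0 \Lotimes_R Z$. \qed

By lemmas \ref{lem:corners} and \ref{lem:generate}, the hypotheses of lemma \ref{lem:Morita} hold. We obtain an embedding $D_{\perf}(C) \ra D_{\perf}(A)$, and lemma \ref{lem:nine} bounds the cohomology of $A$. This proves theorem \ref{thm:embed}. \qed

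\begin{rmk}
 We do not know whether nine is optimal. The proof also gives no control over the singularities of $A$. The next section shows that, for an infinite family of smooth varieties, it may be impossible to choose $A$ smooth. We do not know whether the theorem holds for a single smooth and proper $C$ with $A$ smooth and with nine replaced by another absolute constant.
\end{rmk}

\section{An application: universal algebras and categorical resolutions}
\label{sec:app}

We begin with the second assertion of Theorem 2.

\begin{cor}
 Let $k$ be countable. There is a dg algebra $A$ with $\dim_k H^*(A) \leq 9$ so that the perfect derived category of every proper $k$-scheme, and of every smooth and proper dg algebra over $k$, embeds in $D_{\perf}(A)$.
\label{cor:universal}
\end{cor}

\proof By Theorem 1, it is enough to know that both classes are countable. There are countably many schemes of finite type over $k$, up to isomorphism. A smooth and proper dg algebra is of finite type by corollary 2.13 of \cite{TV07}. That is, it is a homotopy retract of a semi-free dg algebra $B$ on finitely many generators. It is then the homotopy colimit of the iterates of an endomorphism of $B$. There are countably many such $B$, and each has countably many endomorphisms. \qed

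The derived category of a smooth projective variety is saturated \cite{BvB03}, so its image in $D_{\perf}(A)$ is admissible \cite{BK89}. Thus, for $k = \overline{\mathbf Q}$, one proper noncommutative scheme has every smooth projective variety as a semi-orthogonal component. In particular, the $K$-theory and the Hochschild homology of every such variety are summands of those of $A$.

We turn to resolutions, using the weakest of the usual definitions.

\begin{defn}{(Definition 4.1 of \cite{Lun10})}
 A \textbf{categorical resolution} of a dg algebra $A$ is a smooth dg algebra $B$ with a dg $B$-$A$-bimodule $W$ so that $W \Lotimes_A -: D(A) \ra D(B)$ is fully faithful on $D_{\perf}(A)$.
\end{defn}

Let $T = \bigoplus_{i=0}^d \mathcal O(i)$ on $\P^d_k$ and let $\Lambda_d = \End(T)$. By \cite{Bei78}, $T$ is a tilting bundle. The algebra $\Lambda_d$ is finite-dimensional, has finite global dimension, and is isomorphic to its opposite. In particular, $D_{\perf}(\Lambda_d) \cong D^b_{\coh}(\P^d_k)$. The next lemma adapts the ghost argument that Rouquier used to bound dimensions from below in \cite{Rou08}.

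\begin{lem}
 Let $(B,W)$ be a categorical resolution of $\Lambda_d$, and suppose that $B$ lies in $\langle B^e \rangle_n \subset D(B^e)$. Then $n > d$.
\label{lem:bound}
\end{lem}

\proof Write $\Lambda = \Lambda_d$. Full faithfulness gives isomorphisms
\begin{displaymath}
 \Lambda \cong \RHom_B(W,W) \cong \RHom_{B^e}(B,\Hom_k(W,W))
\end{displaymath}
in $D(\Lambda^e)$. Hence $\Lambda$ lies in $\langle \Hom_k(W,W) \rangle_n$. We will move this statement to the generic point of $\P^d_k$.

Let $K$ be the function field and let $L$ be the generic stalk of $T$, a left $\Lambda$-module. The right $\Lambda$-module $L' = \Hom_K(L,K)$ is $\RHom(T,\mathcal K)$, where $\mathcal K$ is the sheaf of rational functions. Since $T$ is tilting, $L' \Lotimes_\Lambda T \ra \mathcal K$ is a quasi-isomorphism. Taking generic stalks shows that evaluation, $L' \Lotimes_\Lambda L \ra K$, is an isomorphism in $D(K \otimes K)$. Consider the exact functor
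\begin{displaymath}
 \Psi: D(\Lambda^e) \ra D(K \otimes K), \qquad \Psi(Z) = \RHom_{\Lambda^e}(L \otimes L', Z \Lotimes_\Lambda \Lambda^*).
\end{displaymath}
We have $\Psi(\Lambda) \cong (L' \Lotimes_\Lambda L)^* \cong \Hom_k(K,k)$. This is a nonzero $K$-vector space on which $K \otimes K$ acts through multiplication, $K \otimes K \ra K$. So it has the diagonal module $K$ as a summand. It follows that $K$ lies in $\langle J \rangle_n$, where $J = \Psi(\Hom_k(W,W))$.

As $\Lambda^*$ is a perfect left $\Lambda$-module, we have
\begin{displaymath}
 J \cong \Hom_k\left(W \Lotimes_\Lambda L, \ \RHom_{\Lambda^{\opp}}(L', W \Lotimes_\Lambda \Lambda^*)\right).
\end{displaymath}
Both arguments are complexes of $K$-vector spaces, so we can replace them by their cohomology. Then $J$ has zero differential, and each of its terms is a product of modules $\Hom_k(V,V')$ with $V$ and $V'$ vector spaces over $K$. These modules are injective over $K \otimes K$, because
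\begin{displaymath}
 \Hom_{K \otimes K}(Z,\Hom_k(V,V')) \cong \Hom_K(V \otimes_K Z,V')
\end{displaymath}
is exact in $Z$. Thus, any morphism that is zero on cohomology induces zero on $[-,J[m]]$ for all $m$.

The ring $K \otimes K$ is a localization of a polynomial ring in $2d$ variables. The kernel of $K \otimes K \ra K$ is generated by a regular sequence of length $d$. So $\Ext^*_{K \otimes K}(K,K)$ is an exterior algebra on $d$ classes $\xi_i: K \ra K[1]$, each of which is zero on cohomology. Suppose that $n \leq d$. Lemma \ref{lem:ghost}, with $Z = K[n]$, gives $\xi_n \cdots \xi_1 = 0$. This is a contradiction. \qed

\begin{prop}
 Let $A$ be a proper dg algebra so that $D_{\perf}(\Lambda_d)$ embeds in $D_{\perf}(A)$ for every $d$. Then $A$ has no categorical resolution, and $D_{\fd}(A)$ has no strong generator.
\label{prop:nores}
\end{prop}

\proof Let $S_d$ be the bimodule that gives the $d$-th embedding. If $(B,W)$ is a categorical resolution of $A$, then $(B,W \Lotimes_A S_d)$ is one of $\Lambda_d$. As $B$ is smooth, it lies in $\langle B^e \rangle_n$ for some $n$. Lemma \ref{lem:bound} gives $n > d$ for every $d$, which is absurd.

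Since $S_d$ is perfect over $A$, the functor $\RHom_A(S_d,-)$ takes $D_{\fd}(A)$ to $D_{\fd}(\Lambda_d) = D_{\perf}(\Lambda_d)$. It is essentially surjective, because it is a left inverse to the embedding. So, if $D_{\fd}(A) = \langle J \rangle_n$, then $D^b_{\coh}(\P^d_k) = \langle J_d \rangle_n$ for some object $J_d$. Rouquier's lower bound for the dimension of the derived category of a variety, in section 7 of \cite{Rou08}, says that this forces $n > d$. Again, this cannot hold for every $d$. \qed

Over any field, Theorem 1 applied to the algebras $\Lambda_d$ provides an $A$ as in proposition \ref{prop:nores} with $\dim_k H^*(A) \leq 9$. Over a countable field, the algebra of corollary \ref{cor:universal} also satisfies the hypothesis of the proposition. This proves Theorem 2. \qed

\begin{rmk}
 Let $k$ be perfect and let $X$ be a separated scheme of finite type. The dg enhancement of $D^b_{\coh}(X)$ is smooth by theorem 6.3 of \cite{Lun10}. So, for $A$ as in proposition \ref{prop:nores}, $D_{\perf}(A)$ does not embed in $D^b_{\coh}(X)$, even if $X$ is singular or not proper.
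\end{rmk}

In \cite{Bal11}, the existence of a Serre functor on the perfect derived category serves as the categorical form of the Gorenstein condition. Imposing this condition changes only the constant.

\begin{cor}
 Theorems 1 and 2 remain true if we replace $9$ by $36$ and require that $D_{\perf}(A)$ have a Serre functor whose square is the identity.
\end{cor}

\proof It is enough to embed $D_{\perf}(A)$, for any proper $A$, in the perfect derived category of a dg algebra $A'$ that has such a Serre functor and satisfies $\dim_k H^*(A') = 4\dim_k H^*(A)$. We use the two-fold trivial extension, which comes from the repetitive algebra of \cite{HW83}:
\begin{displaymath}
 A' = \begin{pmatrix} A & A^* \\ A^* & A \end{pmatrix}.
\end{displaymath}
The product of two off-diagonal entries is zero. Since $A$ is a corner of $A'$, we have an embedding $D_{\perf}(A) \ra D_{\perf}(A')$.

Let $\sigma$ be the involution of $A'$ that exchanges the two indices. Consider the functional on $A'$ that evaluates both off-diagonal entries at $1$ and adds the results. It induces a map of bimodules from $A'$, with one action twisted by $\sigma$, to $(A')^*$. On each entry, this map is the identity of $A^*$ or the natural map $A \ra A^{**}$. So it is a quasi-isomorphism. For perfect modules $M$ and $N$, there is a natural isomorphism $[M,N]^* \cong [N,(A')^* \Lotimes_{A'} M]$. Therefore, twisting by $\sigma$ is a Serre functor on $D_{\perf}(A')$. \qed

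\end{document}
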